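\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Measurable recurrence for Alweiss's example]{Measurable recurrence for Alweiss's example via iterated intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call $S\subseteq \N$ a \emph{set of measurable recurrence} if, in every probability measure preserving system, every set $D$ of positive measure satisfies $\mu(D\cap T^nD)>0$ for some $n\in S$. Alweiss constructed a set which meets every nil-Bohr set, although some finite coloring of $\N$ has no monochromatic three-term progression with common difference in it. Green gave a simplified version of this set and asked whether it is a set of measurable recurrence.

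We prove that it is: it contains infinitely many $n$ with $\mu(D\cap T^nD)>\mu(D)^{128}-\varepsilon$. The method applies to a general class of sets defined by symmetric conditions on a rapidly decreasing sequence of frequencies, and gives recurrence along polynomials and inside any prescribed nil-Bohr set.

As an application, we find a set whose intersection with every nil-Bohr set satisfies Khintchine's optimal bound $\mu(D)^2-\varepsilon$, and which is still not a set of topological $2$-recurrence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sets of recurrence, nil-Bohr sets, and Alweiss's example}
By a \emph{$\Z^d$-system} $(X,\mu,T)$ we mean a measure preserving action $(T^z)_{z\in\Z^d}$ on a probability space. Subsets of $X$ are assumed measurable.

\begin{definition}
A set $S\subseteq \N$ is called
\begin{enumerate}
\item[$\bullet$] a \emph{set of measurable recurrence} if, whenever $(X,\mu,T)$ is a $\Z$-system and $\mu(D)>0$, some $n\in S$ has $\mu(D\cap T^nD)>0$;
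\item[$\bullet$] a \emph{set of strong recurrence} if $S$ is infinite and, in the same situation, $\limsup_{n\in S}\mu(D\cap T^nD)>0$;
\item[$\bullet$] a \emph{set of optimal recurrence} if, in the same situation, $\sup_{n\in S}\mu(D\cap T^nD)\geq\mu(D)^2$;
\item[$\bullet$] a \emph{set of topological $k$-recurrence} if every finite coloring of $\N$ has a monochromatic progression $x,x+n,\dots,x+kn$ with $n\in S$.
\end{enumerate}
\end{definition}

A \emph{nilmanifold} is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice. A \emph{nil-Bohr set} is a set $\{n\in\N:g^n\Gamma\in U\}$, where $g\in G$ and $U$ is an open neighborhood of the point $\Gamma\in G/\Gamma$.

Huang, Shao and Ye \cite{HSY} asked whether a set which meets every nil-Bohr set must be a set of topological $k$-recurrence for all $k$. This is a higher order form of Katznelson's question on Bohr recurrence. Alweiss \cite{Alweiss} found a counterexample, with $k=2$, and Green \cite{Green} recast it as follows.

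Let $\T=\R/\Z$, and let $\|t\|$ be the distance from $t\in\T$ to $0$. Write $\ell^1(\T)$ for the group of $x\in\T^{\N}$ with $|x|:=\sum_j\|x_j\|<\infty$, with the metric $|x-y|$. For a summable sequence $\alpha=(\alpha_j)$ of positive reals and $\Omega\subseteq\ell^1(\T)$, put
\[
S(\alpha,\Omega):=\{n\in\N:(n\alpha_1,n\alpha_2,\dots)\in\Omega\}.
\]
Fix $\delta:=1/200$, and let $\Omega_0$ be the set of $x\in \ell^1(\T)$ for which there is an index $i$ with
\begin{equation}\label{eqn:Omega0}
\|x_i-\tfrac12\|\leq\delta,\qquad \sup_{j\neq i}\|x_j\|\leq\delta,\qquad \sum_{j\neq i}\|x_j\|<4.
\end{equation}

\begin{definition}\label{def:Admissible}
A sequence $\alpha$ in $(0,1)$ is \emph{admissible} if $1,\alpha_1,\alpha_2,\dots$ are linearly independent over $\Q$ and for every $m$ there is an $N_m\in\N$ such that
\begin{enumerate}
\item[(A1)] every point of $\T^m$ is within $1/m$, in each coordinate, of some $(n\alpha_1,\dots,n\alpha_m)$ with $1\leq n\leq N_m$;
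\item[(A2)] $\alpha_{m+1}<\alpha_m/2$ and $\alpha_{m+1}<\delta/(10N_m)$.
\end{enumerate}
\end{definition}

The set of \cite[Definition 2.1]{Green} is $S(\alpha,\Omega_0)$, and the sequence $\alpha$ chosen in \cite[\S3]{Green} is admissible. Proposition A.1 of \cite{Green} shows that this set is a set of topological $1$-recurrence when $\alpha$ decreases quickly enough. That article ends by asking whether it is a set of measurable recurrence. By K\v r\'i\v z's theorem \cite{Kriz}, the measurable property does not follow from the topological one in general.

\subsection{Results}
Our first theorem answers Green's question.

\begin{theorem}\label{thm:Green}
Let $\alpha$ be admissible and $S=S(\alpha,\Omega_0)$. For every $\Z$-system $(X,\mu,T)$, every $D\subseteq X$ and every $\varepsilon>0$, there are infinitely many $n\in S$ such that
\[
\mu(D\cap T^nD)>\mu(D)^{128}-\varepsilon.
\]
Thus $S$ is a set of measurable recurrence, and even of strong recurrence. It is not a set of optimal recurrence.
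\end{theorem}

Theorem \ref{thm:Green} is proved in \S\ref{sec:Green}. Its recurrence assertion rests on two features of $\Omega_0$, which we now isolate.

\begin{definition}
A set $\Omega\subseteq\ell^1(\T)$ is \emph{symmetric} if it is invariant under permutations of the coordinates. It is \emph{$r$-balanced} if its interior contains a point which has at most $r$ nonzero coordinates and whose coordinates sum to $0$ in $\T$.
\end{definition}

The set $\Omega_0$ is symmetric. It is $128$-balanced, as shown by a point with one coordinate $1/2$ and $127$ coordinates $-1/254$. For $d\in\N$ write $p(n):=(n,n^2,\dots,n^d)\in\Z^d$.

\begin{theorem}\label{thm:General}
There is an admissible sequence $\alpha$ with the following property. Let $r\geq2$ be a power of $2$, let $\Omega\subseteq\ell^1(\T)$ be symmetric and $r$-balanced, and let $B$ be a nil-Bohr set. Then for every $d\in\N$, every $\Z^d$-system $(X,\mu,T)$, every $D\subseteq X$ and every $\varepsilon>0$, there are infinitely many $n\in S(\alpha,\Omega)\cap B$ such that
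\[
\mu(D\cap T^{p(n)}D)>\mu(D)^r-\varepsilon.
\]
\end{theorem}

Every expression $T_1^{p_1(n)}\cdots T_l^{p_l(n)}$, with commuting $T_i$ and polynomials $p_i\in\Z[n]$ vanishing at $0$, has the form $T^{p(n)}$. The proof, given in \S\ref{sec:Compactness}, works for any $\alpha$ which satisfies the independence condition and decreases quickly enough.

For open symmetric $\Omega$, it follows that a single rotation governs recurrence, apart from a boundary case. Define $\sigma:\ell^1(\T)\to\T$ by $\sigma(x):=\sum_jx_j$.

\begin{corollary}\label{cor:Dichotomy}
Let $\alpha$ be as in Theorem \ref{thm:General}, and let $\Omega$ be open and symmetric. If $0\in\sigma(\Omega)$, then $S(\alpha,\Omega)\cap B$ is a set of strong recurrence for every nil-Bohr set $B$. If $0\notin\overline{\sigma(\Omega)}$, then $\|n\sum_j\alpha_j\|$ is bounded away from $0$ on $S(\alpha,\Omega)$.
\end{corollary}

\begin{proof}
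Suppose $x\in\Omega$ and $\sigma(x)=0$. The points $(x_1,\dots,x_{r-1},\sum_{j\geq r}x_j,0,0,\dots)$ have coordinate sum $0$ and converge to $x$. So $\Omega$ is $r$-balanced for all large $r$, and Theorem \ref{thm:General} applies. For the second assertion, note that $n\sum_j\alpha_j\in\sigma(\Omega)$ whenever $n\in S(\alpha,\Omega)$.
\end{proof}

The case $r=2$ leads to a stronger form of Alweiss's theorem.

\begin{corollary}\label{cor:Optimal}
There is a set $S\subseteq\N$ such that
\begin{enumerate}
\item[(i)] for every nil-Bohr set $B$, every $\Z^d$-system, every $D$ and every $\varepsilon>0$, infinitely many $n\in S\cap B$ satisfy $\mu(D\cap T^{p(n)}D)>\mu(D)^2-\varepsilon$;
\item[(ii)] $S$ is not a set of topological $2$-recurrence.
\end{enumerate}
In particular, $S\cap B$ is a set of optimal recurrence for every nil-Bohr set $B$.
\end{corollary}

Corollary \ref{cor:Optimal} is proved in \S\ref{sec:Coloring}.

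\begin{remark}
It is easy to find a set satisfying (ii) which meets every nil-Bohr set and is, separately, a set of measurable recurrence. One takes the union of Alweiss's set with Furstenberg's example $\{n:\|n^2\sqrt2\|\geq1/4\}$ (see \cite{FLW}). The point of (i) is that the same integers $n$ meet both requirements.
\end{remark}

\subsection{Balanced products of commuting transformations}
All of our recurrence statements come from the next proposition.

\begin{proposition}\label{prop:Balanced}
Let $r\geq2$ be a power of $2$, and let $b_1,\dots,b_r$ be integers with sum $0$. Let $T_1,\dots,T_M$, where $M\geq r$, be commuting invertible measure preserving transformations of a probability space $(X,\mu)$. For every measurable $F:X\to[0,1]$ there are distinct indices $i_1,\dots,i_r\leq M$ such that
\[
\int F\cdot F\circ\bigl(T_{i_1}^{b_1}\cdots T_{i_r}^{b_r}\bigr)\,d\mu\geq\Bigl(\int F\,d\mu\Bigr)^r-\frac{r^2}{M}.
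\]
\end{proposition}

Proposition \ref{prop:Balanced} is proved in \S\ref{sec:Intersections}. In \S\ref{sec:NilBohr} we use it to obtain a version of Theorem \ref{thm:General} with finitely many frequencies, which we state next.

By a \emph{polynomial sequence} in $G$ we always mean a sequence of the form
\begin{equation}\label{eqn:Poly}
g(n)=g_1^{\binom n1}g_2^{\binom n2}\cdots g_t^{\binom nt},\qquad g_1,\dots,g_t\in G.
\end{equation}
In particular $g(0)$ is the identity. We write $\mathbf e_j$ for the $j^{\text{th}}$ standard basis vector, and regard $\T^m$ as a subgroup of $\ell^1(\T)$.

\begin{proposition}\label{prop:FiniteStage}
Let $r\geq2$ be a power of $2$, let $a=(a_1,\dots,a_r)\in\Q^r$ have sum $0$, and let $k\in\N$ and $\varepsilon>0$. There is an $m_0=m_0(a,k,\varepsilon)$ with the following property.

Suppose $m\geq m_0$ and $1,\alpha_1,\dots,\alpha_m$ are linearly independent over $\Q$. Let $G/\Gamma$ be a nilmanifold of dimension at most $k$, $g$ a polynomial sequence in $G$, and $U$ an open neighborhood of $\Gamma$. Let $(X,\mu,T)$ be a $\Z^d$-system and $D\subseteq X$. Then infinitely many $n\in\N$ satisfy
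\begin{enumerate}
\item[(i)] $\bigl|(n\alpha_1,\dots,n\alpha_m)-\sum_{s=1}^ra_s\mathbf e_{i_s}\bigr|<\varepsilon$ for some distinct $i_1,\dots,i_r\leq m$;
\item[(ii)] $g(n)\Gamma\in U$;
\item[(iii)] $\mu(D\cap T^{p(n)}D)>\mu(D)^r-\varepsilon$.
\end{enumerate}
\end{proposition}

\subsection{Compactness, proof of Theorem \ref{thm:General}}\label{sec:Compactness}
Let $\mathcal P(G/\Gamma)$ be the set of orbits $(g(n)\Gamma)_{n\in\N}$, where $g$ has the form (\ref{eqn:Poly}) with each $g_i$ in the $i^{\text{th}}$ term of the lower central series of $G$. This set contains every orbit $(g^n\Gamma)_{n\in\N}$, and it is compact in the product topology by Lemma \ref{lem:PolyCompact}.

\begin{lemma}\label{lem:Uniform}
Fix $a,\varepsilon,d,G/\Gamma,U$ and $\alpha_1,\dots,\alpha_m$ as in Proposition \ref{prop:FiniteStage}. There is an $N$ such that, for every orbit in $\mathcal P(G/\Gamma)$, every $\Z^d$-system and every $D$, some $n\in[m,N]$ satisfies \textup{(i)--(iii)}.
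\end{lemma}

\begin{proof}
Let $\mathcal M$ be the weak$^*$ compact space of shift invariant probability measures on $\{0,1\}^{\Z^d}$, and let $D_0=\{\omega:\omega(0)=1\}$. Pushing $\mu$ forward under $x\mapsto(1_D(T^zx))_{z\in\Z^d}$, and replacing $D$ by $D_0$, changes neither side of (iii). So we need only consider $\mu\in\mathcal M$ and $D=D_0$.

For each $n\geq m$ satisfying (i), conditions (ii) and (iii) define an open subset of the compact space $\mathcal P(G/\Gamma)\times\mathcal M$. These open sets cover the space, by Proposition \ref{prop:FiniteStage}. A finite subcover provides $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:General}]
There are countably many nilmanifolds up to isomorphism. List all tuples $(a,\varepsilon,d,G/\Gamma,U)$ in which $a$ is as in Proposition \ref{prop:FiniteStage}, $\varepsilon>0$ is rational, and $U$ belongs to a fixed countable base of open neighborhoods of $\Gamma$. Each tuple has a threshold $m_0$.

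Let $\alpha_1\in(0,1)$ be irrational, and suppose $\alpha_1,\dots,\alpha_m$ have been chosen. By Kronecker's theorem, (A1) holds for all large $N_m$. Take such an $N_m$ which is also at least the number $N$ of Lemma \ref{lem:Uniform}, for each of the first $m$ tuples whose threshold is at most $m$. Then choose $\alpha_{m+1}>0$ outside the rational span of $1,\alpha_1,\dots,\alpha_m$, satisfying (A2) and $\alpha_{m+1}<1/(2mN_m)$. The resulting sequence is admissible, and
\begin{equation}\label{eqn:Tail}
\sum_{j>m}\|n\alpha_j\|\leq 2N_m\alpha_{m+1}<\frac1m\qquad\text{whenever }1\leq n\leq N_m.
\end{equation}

Now let $\Omega$ be symmetric and $r$-balanced. Take an interior point supported on $r$ coordinates, with coordinate sum $0$. Lift these coordinates to real numbers with sum $0$, and approximate the lifts by rationals $a_1,\dots,a_r$ with sum $0$. If the approximation is close enough, symmetry gives a $\rho>0$ such that $\Omega$ contains the open ball of radius $\rho$ around $\sum_sa_s\mathbf e_{i_s}$, for all distinct $i_1,\dots,i_r$.

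We may assume that $\varepsilon$ is rational and less than $\rho/2$, and that $B=\{n:g^n\Gamma\in U\}$ with $U$ in the chosen base. For each large $m$, the choice of $N_m$ gives an $n\in[m,N_m]$ satisfying (i)--(iii) with $g(n)=g^n$. By (i) and (\ref{eqn:Tail}), the point $(n\alpha_j)_{j\in\N}$ is within $\varepsilon+1/m<\rho$ of $\sum_sa_s\mathbf e_{i_s}$, so $n\in S(\alpha,\Omega)$. Condition (ii) says that $n\in B$, and (iii) is the required inequality. Since $n\geq m$, we obtain infinitely many such $n$.
\end{proof}

\subsection{Relation to earlier work}
The proof of Proposition \ref{prop:Balanced} resembles a step in the main lemma of Griesmer \cite[Lemma 4.2]{Griesmer}. To show that a set $C$ returns at a time $e+g$, Griesmer first arranges that $C\cap T^eC$ has positive measure. He then applies recurrence to this smaller set, and discards two of the four sets in the resulting intersection. He takes this step once, in order to find rigidity sequences inside a prescribed set. Lemma \ref{lem:Splitting} below is a similar, averaged step whose conclusion has the same form as its input, so it can be repeated. Each repetition doubles the number of transformations in the product. We follow \cite{Griesmer}, and before it Forrest \cite{Forrest}, in assembling a set from finite pieces controlled by independent frequencies.

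Karpas and Long \cite{KarpasLong} proved a combinatorial relative of Proposition \ref{prop:Balanced}, for dense set systems and ordered patterns of signs $\pm1$. Sets of strong recurrence which are not sets of optimal recurrence go back to \cite{Forrest}; see Farhangi \cite{Farhangi} for sharp results on the possible exponents. Theorem \ref{thm:Green} shows that Green's set is such an example.

The proof of topological recurrence in \cite[Appendix A]{Green} embeds shift graphs of large chromatic number. Those graphs have independent sets of density bounded away from $0$, so that argument does not give measurable recurrence.

Two further ideas are taken from \cite{Alweiss} and \cite{Green}. In \S\ref{sec:NilBohr}, the passage to a subspace of codimension at most $\dim G$, and the pigeonhole argument which follows it, come from the proof in \cite[\S3]{Green} that the set meets every nil-Bohr set. We add the eigenvalues of a measure preserving system to that argument, and Proposition \ref{prop:Balanced} keeps $m_0$ independent of their number. The coloring in \S\ref{sec:Coloring} modifies the one in \cite[\S2]{Green}, using a second harmonic to allow two large coordinates.

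\subsection{Outline of the article}
Section \ref{sec:Background} records the facts we need about spectral measures and nilmanifolds.

Section \ref{sec:Intersections} proves Proposition \ref{prop:Balanced}, and Section \ref{sec:Green} deduces Theorem \ref{thm:Green}. These two sections do not use Section \ref{sec:Background}.

Section \ref{sec:NilBohr} proves Proposition \ref{prop:FiniteStage}, and Section \ref{sec:Coloring} proves Corollary \ref{cor:Optimal}.

\subsection{Question}
Corollary \ref{cor:Optimal} settles the case $k=1$ of the following.

\begin{question}
Let $k\geq1$. Is there a set $S\subseteq\N$ which is not a set of topological $(k+1)$-recurrence, such that for every nil-Bohr set $B$, every $\Z$-system and every $D$ of positive measure, some $n\in S\cap B$ satisfies $\mu(D\cap T^nD\cap\dots\cap T^{kn}D)>0$?
\end{question}

Our method concerns intersections of two sets, and we do not know the answer for $k\geq2$.

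\section{Spectral measures and nilmanifolds}\label{sec:Background}

\subsection{Spectral measures}
Write $e(t):=e^{2\pi it}$. Let $(X,\mu,T)$ be a $\Z^d$-system, not necessarily ergodic, and let $D\subseteq X$. The closed span of the eigenfunctions of $T$ is the $L^2$ space of an invariant $\sigma$-algebra. Let $F$ be the conditional expectation of $1_D$ on this $\sigma$-algebra. Then $0\leq F\leq1$ and $\int F\,d\mu=\mu(D)$.

The spectral measure of $F$ is the atomic part of the spectral measure of $1_D$. Hence there are $\theta_l\in\T^d$ and $c_l\geq0$, with $\sum_lc_l\leq1$, such that
\begin{equation}\label{eqn:Atomic}
\kappa(z):=\int F\cdot F\circ T^z\,d\mu=\sum_{l\geq 1} c_l\,e(z\cdot\theta_l)\qquad\text{for all }z\in\Z^d.
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:Null}
For every $\eta>0$, the set $\{n\in\N:|\mu(D\cap T^{p(n)}D)-\kappa(p(n))|\geq\eta\}$ has density $0$.
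\end{lemma}

\begin{proof}
The difference in question is $\hat\nu(p(n))$, where $\nu$ is the continuous part of the spectral measure of $1_D$. We have
\[
\frac1N\sum_{n=1}^N|\hat\nu(p(n))|^2=\iint\frac1N\sum_{n=1}^Ne\bigl(p(n)\cdot(\theta-\theta')\bigr)\,d\nu(\theta)\,d\nu(\theta').
\]
By Weyl's theorem, the integrand tends to $0$ unless every coordinate of $\theta-\theta'$ is rational. Since $\nu$ has no atoms, the exceptional pairs form a null set. Dominated convergence finishes the proof.
\end{proof}

\subsection{Polynomial orbits}
We use two known results. The first is Leibman's equidistribution theorem \cite[Theorem B]{Leibman}; see also \cite[Proposition 3.2]{Green}.

\begin{lemma}\label{lem:Leibman}
Let $G/\Gamma$ be a nilmanifold and $g$ a sequence of the form \textup{(\ref{eqn:Poly})}. There are $Q\in\N$ and a closed connected subgroup $G'\leq G$ such that $Y=G'\Gamma/\Gamma$ is compact, and $(g(Qn)\Gamma)_{n\in\N}$ lies in $Y$ and is equidistributed with respect to the $G'$-invariant probability measure on $Y$.

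In particular, if an open set $O\subseteq G/\Gamma$ meets $Y$, then $\{n:g(n)\Gamma\in O\}$ has positive lower density.
\end{lemma}

The second is \cite[Lemma C.1]{GTZ}, in the form stated in \cite[Lemma 3.1]{Green}. It says that every orbit in $\mathcal P(G/\Gamma)$ can be represented with coefficients $g_i$ in fixed compact subsets of the terms of the lower central series. The orbit depends continuously on the coefficients, so we obtain the following.

\begin{lemma}\label{lem:PolyCompact}
$\mathcal P(G/\Gamma)$ is a compact subset of $(G/\Gamma)^{\N}$.
\end{lemma}

\section{Iterated intersections}\label{sec:Intersections}
In this section we fix commuting invertible measure preserving transformations $T_1,\dots,T_M$ of $(X,\mu)$ and a measurable $F:X\to[0,1]$. For $b\in\Z^t$ and $\mathbf i\in\{1,\dots,M\}^t$, put
\[
T_{\mathbf i}^b:=T_{i_1}^{b_1}\cdots T_{i_t}^{b_t},\qquad C(b):=\E_{\mathbf i}\int F\cdot F\circ T_{\mathbf i}^b\,d\mu.
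\]
Here $\E_{\mathbf i}$ is the average over all $M^t$ tuples, including those with repeated entries. For $b,b'\in\Z^t$, we write $(b,b')\in\Z^{2t}$ for their concatenation.

\begin{lemma}\label{lem:Splitting}
For all $b,b'\in\Z^t$ we have $C(b,b')\geq C(b+b')^2$.
\end{lemma}

\begin{proof}
Since the transformations commute and preserve $\mu$,
\begin{equation}\label{eqn:Factor}
C(b,b')=\int\bigl(\E_{\mathbf i}\,F\circ T_{\mathbf i}^{-b}\bigr)\bigl(\E_{\mathbf j}\,F\circ T_{\mathbf j}^{b'}\bigr)\,d\mu.
\end{equation}
Let $F_{\mathbf i}:=(F\circ T_{\mathbf i}^{-b})(F\circ T_{\mathbf i}^{b'})$, so that $\E_{\mathbf i}\int F_{\mathbf i}\,d\mu=C(b+b')$. As $0\leq F\leq1$, each of the two averages in (\ref{eqn:Factor}) is pointwise at least $\E_{\mathbf i}F_{\mathbf i}$. The Cauchy--Schwarz inequality now gives
\[
C(b,b')\geq\int(\E_{\mathbf i}F_{\mathbf i})^2\,d\mu\geq\Bigl(\int\E_{\mathbf i}F_{\mathbf i}\,d\mu\Bigr)^2=C(b+b')^2.\qedhere
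\]
\end{proof}

When $F=1_D$, each $F_{\mathbf i}$ is the indicator of an intersection of two translates of $D$. The proof intersects two of these sets with each other, and keeps one translate from each.

\begin{proof}[Proof of Proposition \ref{prop:Balanced}]
We claim that $C(b)\geq(\int F\,d\mu)^r$ whenever $r\geq2$ is a power of $2$ and $b\in\Z^r$ has sum $0$. If $r=2$, then $b=(b_1,-b_1)$, and (\ref{eqn:Factor}) gives
\[
C(b)=\int\bigl(\E_i\,F\circ T_i^{-b_1}\bigr)^2\,d\mu\geq\Bigl(\int F\,d\mu\Bigr)^2.
\]
If $r\geq4$, write $b=(b',b'')$ with $b',b''\in\Z^{r/2}$. The vector $b'+b''$ has sum $0$, so the claim follows from Lemma \ref{lem:Splitting} by induction.

The proportion of tuples $\mathbf i$ with a repeated entry is at most $r^2/M$, and every integral in the average $C(b)$ lies in $[0,1]$. Therefore some tuple with distinct entries has integral at least $C(b)-r^2/M$.
\end{proof}

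\section{Green's set}\label{sec:Green}
Here we prove Theorem \ref{thm:Green}. Fix an admissible $\alpha$ and put $S=S(\alpha,\Omega_0)$.

\subsection{Strong recurrence}
Let $(X,\mu,T)$ be a $\Z$-system and $D\subseteq X$. Let $m\geq2000$ be even, and let $V$ be the finite subgroup $(\frac1{254}\Z/\Z)^m$ of $\T^m$. Using (A1), choose for each $v\in V$ an integer $n(v)\in[1,N_m]$ with
\begin{equation}\label{eqn:nv}
\|n(v)\alpha_j-v_j\|\leq1/m\qquad\text{for all }j\leq m.
\end{equation}

Give $X\times V$ the product of $\mu$ and the uniform probability measure, and define
\[
F(x,v):=1_D(T^{n(v)}x),\qquad R_j(x,v):=\bigl(x,v+\tfrac1{254}\mathbf e_j\bigr)\quad (m/2<j\leq m).
\]
The maps $R_j$ commute and preserve the measure, and $F$ has integral $\mu(D)$. Apply Proposition \ref{prop:Balanced} to them, with $r=128$, $M=m/2$ and $b=(127,-1,\dots,-1)$. We obtain distinct $i_1,\dots,i_{128}\in(m/2,m]$ such that the element
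\[
u:=\frac12\mathbf e_{i_1}-\frac1{254}\sum_{s=2}^{128}\mathbf e_{i_s}
\]
of $V$ satisfies
\[
\E_{v\in V}\,\mu\bigl(T^{-n(v)}D\cap T^{-n(v+u)}D\bigr)\geq\mu(D)^{128}-\frac{2^{15}}{m}.
\]
Choose a $v$ whose term is at least the average, and set $n:=|n(v+u)-n(v)|$. Then $n\leq N_m$ and
\begin{equation}\label{eqn:Return}
\mu(D\cap T^nD)\geq\mu(D)^{128}-2^{15}/m.
\end{equation}

We verify (\ref{eqn:Omega0}) for $x=(n\alpha_j)_{j\in\N}$, with $i=i_1$. By (\ref{eqn:nv}), the first $m$ coordinates of $x$ are within $2/m$ of those of $u$, or of $-u$. Hence
\[
\|n\alpha_{i_1}-\tfrac12\|\leq 2/m\leq\delta.
\]
For the other $j\leq m$ we have $\|n\alpha_j\|\leq\frac1{254}+\frac1{1000}<\delta$, and the sum of these terms is at most $\frac{127}{254}+2=\frac52$. Finally, (A2) gives
\[
\sum_{j>m}\|n\alpha_j\|\leq2N_m\alpha_{m+1}<\delta/5.
\]
So (\ref{eqn:Omega0}) holds.

Moreover $n\alpha_{i_1}\geq\|n\alpha_{i_1}\|\geq1/4$, and so $n\geq1/(4\alpha_{m/2})$. Thus $n\in S$, and $n\to\infty$ as $m\to\infty$. Together with (\ref{eqn:Return}), this proves the first assertion of Theorem \ref{thm:Green}.

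\subsection{Failure of optimal recurrence}
Consider
\[
\psi(n):=\prod_{j\geq1}\cos(2\pi n\alpha_j).
\]
This function is positive definite, being the Fourier transform of the distribution of $\sum_j\pm\alpha_j$ with independent uniform signs. Let $n\in S$, with $i$ as in (\ref{eqn:Omega0}). From $\cos(2\pi t)\geq1-2\pi^2\|t\|^2$ we get
\[
\prod_{j\neq i}\cos(2\pi n\alpha_j)\geq1-2\pi^2\sum_{j\neq i}\|n\alpha_j\|^2\geq1-8\pi^2\delta>0.6,
\]
while $\cos(2\pi n\alpha_i)\leq-\cos(2\pi\delta)<-0.99$. Thus $\psi<-1/2$ on $S$.

Let $(\xi_n)_{n\in\Z}$ be the centered stationary Gaussian process with covariance $\psi$. Let $T$ be its shift, and let $D=\{\xi_0>0\}$. By the classical formula for the Gaussian measure of a quadrant, every $n\in S$ satisfies
\[
\mu(D\cap T^nD)=\frac14+\frac{\arcsin\psi(n)}{2\pi}<\frac16.
\]
Since $\mu(D)^2=1/4$, the set $S$ is not a set of optimal recurrence. \qed

\section{Recurrence inside nil-Bohr sets}\label{sec:NilBohr}
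This section contains the proof of Proposition \ref{prop:FiniteStage}.

\subsection{Choice of constants}
Write $a_s=b_s/q$, with $q\in\N$ and $b_s\in\Z$, so that $\sum_sb_s=0$. Choose integers $M\geq r$ and $P\geq1$ such that
\begin{equation}\label{eqn:Constants}
\frac{r^2}{M}<\frac\varepsilon8,\qquad \frac kP\sum_{s=1}^r|b_s|<\varepsilon,
\end{equation}
and put $m_0:=k+MP^k$.

Now fix $m\geq m_0$ and the remaining data of the proposition, and write $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_m)$. Let $F$, $\kappa$, $c_l$ and $\theta_l$ be as in (\ref{eqn:Atomic}), and choose $L\geq1$ with $\sum_{l>L}c_l<\varepsilon/8$. Define a homomorphism $\tau:\Z^d\to\T^L$ and a continuous function $\Phi:\T^L\to\R$ by
\[
\tau(z):=(z\cdot\theta_1,\dots,z\cdot\theta_L),\qquad \Phi(y):=\operatorname{Re}\sum_{l\leq L}c_l\,e(y_l).
\]
Since $\kappa$ is real valued,
\begin{equation}\label{eqn:Truncate}
|\kappa(z)-\Phi(\tau(z))|<\varepsilon/8\qquad\text{for all }z\in\Z^d.
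\end{equation}
We use the same letter for a real vector and its image in the corresponding torus.

\subsection{The joint orbit}
Consider the sequence
\[
o(n):=\bigl(n\boldsymbol\alpha,\ \tau(p(n)),\ g(n)\Gamma\bigr)\in\T^m\times\T^L\times G/\Gamma.
\]
It comes from a polynomial sequence in $\R^m\times\R^L\times G$. Let $Q$, $G'$ and $Y$ be given by Lemma \ref{lem:Leibman}. Let $\mathfrak g'$ be the Lie algebra of $G'$, and let $\pi$ denote projection to $\R^m$.

The points $Qn\boldsymbol\alpha$ are dense in $\T^m$, so the compact set $Y$ projects onto $\T^m$. This means that $\pi(\mathfrak g')+\Z^m=\R^m$. Countably many translates of a proper subspace cannot cover $\R^m$, and therefore $\pi(\mathfrak g')=\R^m$. Put
\[
W:=\{(h,w)\in\R^m\times\R^L:(h,w,0)\in\mathfrak g'\}.
\]
Viewed inside $\mathfrak g'$, this subspace has codimension at most $k$. So $\pi(W)$ has codimension at most $k$ in $\R^m$. Also,
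\begin{equation}\label{eqn:InY}
(h,w,\Gamma)\in Y\qquad\text{for all }(h,w)\in W.
\end{equation}

Choose $I\subseteq\{1,\dots,m\}$ with $|I|\leq k$ and $\pi(W)+\R^I=\R^m$. For each $j\leq m$ outside $I$, choose $(h_j,w_j)\in W$ such that
\[
h_j=\frac1q\mathbf e_j+x_j\qquad\text{for some }x_j\in\R^I.
\]
Partition $\T^I$ into at most $P^k$ cubes of side $1/P$. Since $m-|I|\geq MP^k$, there is a set $J$ of $M$ indices outside $I$ such that the points $x_j$, $j\in J$, lie in a single cube modulo $1$.

\subsection{Applying Proposition \ref{prop:Balanced}}
By (\ref{eqn:InY}), each $w_j$ lies in the closure of $\tau(\Z^d)$ in $\T^L$. As $\Phi$ is continuous, we can choose $z_j\in\Z^d$, for $j\in J$, such that
\begin{equation}\label{eqn:Approx}
\Bigl|\Phi\Bigl(\sum_sb_s\tau(z_{i_s})\Bigr)-\Phi\Bigl(\sum_sb_sw_{i_s}\Bigr)\Bigr|<\frac\varepsilon8\qquad\text{for all }i_1,\dots,i_r\in J.
\end{equation}
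Apply Proposition \ref{prop:Balanced} to $F$ and the transformations $T^{z_j}$, $j\in J$. In view of (\ref{eqn:Constants}), it gives distinct $i_1,\dots,i_r\in J$ with
\[
\kappa\Bigl(\sum_sb_sz_{i_s}\Bigr)>\mu(D)^r-\frac\varepsilon8.
\]
Let $(h,w):=\sum_sb_s(h_{i_s},w_{i_s})\in W$. From (\ref{eqn:Truncate}) and (\ref{eqn:Approx}) we get
\begin{equation}\label{eqn:w}
\Phi(w)>\mu(D)^r-3\varepsilon/8.
\end{equation}

Put $u:=\sum_sa_s\mathbf e_{i_s}$. Because the $b_s$ sum to $0$, we have $h-u=\sum_sb_s(x_{i_s}-x_{i_1})$. Each difference $x_{i_s}-x_{i_1}$ has norm at most $k/P$ in $\ell^1(\T)$, so (\ref{eqn:Constants}) yields
\begin{equation}\label{eqn:h}
|h-u|<\varepsilon.
\end{equation}

By (\ref{eqn:InY}), (\ref{eqn:w}) and (\ref{eqn:h}), the open set
\[
O:=\{x\in\T^m:|x-u|<\varepsilon\}\times\{y\in\T^L:\Phi(y)>\mu(D)^r-3\varepsilon/8\}\times U
\]
meets $Y$. Lemma \ref{lem:Leibman} shows that $o(n)\in O$ for a set of $n$ with positive lower density. These $n$ satisfy (i) and (ii). By (\ref{eqn:Truncate}), they also satisfy $\kappa(p(n))>\mu(D)^r-\varepsilon/2$. Lemma \ref{lem:Null}, with $\eta=\varepsilon/2$, shows that all of them outside a set of density $0$ satisfy (iii). This proves Proposition \ref{prop:FiniteStage}. \qed

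\section{A coloring with two harmonics}\label{sec:Coloring}

Let
\[
\Omega_1:=\bigl\{x\in\ell^1(\T):\bigl|x-\tfrac13(\mathbf e_i-\mathbf e_j)\bigr|<\tfrac1{30}\text{ for some }i\neq j\bigr\}.
\]
This set is open, symmetric and $2$-balanced.

\begin{lemma}\label{lem:Coloring}
For every summable sequence $\alpha$ of positive reals, $S(\alpha,\Omega_1)$ is not a set of topological $2$-recurrence.
\end{lemma}

\begin{proof}
For $k=1,2$, define $f_k:\N\to\mathbb C$ by the absolutely convergent series
\[
f_k(y):=\sum_{l\geq1}\bigl(e(k\alpha_ly)-1\bigr).
\]
Let $\Lambda\subseteq\mathbb C$ be the lattice of Gaussian integers divisible by $8$, and partition $\mathbb C/\Lambda$ into squares of side $1/8$. Color $y\in\N$ by the pair of squares containing $f_1(y)$ and $f_2(y)$.

Suppose that $y-n$, $y$, $y+n$ receive the same color, where $n\in S(\alpha,\Omega_1)$. Then both of the numbers
\[
\Delta_k:=f_k(y+n)-2f_k(y)+f_k(y-n)=-4\sum_{l\geq1}\sin^2(\pi k\alpha_ln)\,e(k\alpha_ly)
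\]
are within $2\sqrt2/8<1$ of $\Lambda$. Consequently
\begin{equation}\label{eqn:Gap}
|\Delta_k|\notin[1,7]\qquad\text{for }k=1,2.
\end{equation}

Let $i,j$ be the indices which witness $n\in S(\alpha,\Omega_1)$, and put $\zeta=e(\alpha_iy)$ and $\omega=e(\alpha_jy)$. For $k=1,2$, the function $t\mapsto4\sin^2(\pi kt)$ is $8\pi$-Lipschitz on $\T$, vanishes at $0$, and equals $3$ at $\pm1/3$. Therefore
\[
\bigl|\Delta_k+3(\zeta^k+\omega^k)\bigr|\leq8\pi/30<1.
\]
The identity $(\zeta+\omega)^2-(\zeta^2+\omega^2)=2\zeta\omega$ shows that $1\leq|\zeta^k+\omega^k|\leq2$ for at least one $k\in\{1,2\}$. For that $k$ we have $2<|\Delta_k|<7$, contradicting (\ref{eqn:Gap}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Optimal}]
Take $S=S(\alpha,\Omega_1)$, with $\alpha$ as in Theorem \ref{thm:General}. Part (i) is that theorem with $r=2$, and part (ii) is Lemma \ref{lem:Coloring}.
\end{proof}

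\end{document}
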